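\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathbb O}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\m}{\mathsf m}
\newcommand{\p}{\mathrm p}
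\newcommand{\sU}{\mathsf U}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gh}{Gh}
\DeclareMathOperator{\gr}{gr}

\title[$\W$-algebras of $\so_N$ as orbifolds]{$\W$-algebras of $\so_N$ as orbifolds, for arbitrary nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\lambda$ be an orthogonal partition of $N$ with $r\geq3$ parts equal to one, and let $\mu$ be the partition of $2n$ obtained by deleting its first column. We show that the simple $\W$-algebra of $\so_N$ for $\lambda$ at level $1-2n$ is the even part of the tensor product of a simple $\W$-superalgebra of $\osp_{1|2n}$ for $\mu$ with $r$ free fermions. This contains a conjecture of Creutzig, Fasquel, Kovalchuk, Linshaw and Nakatsuka, who proved the case of the minimal orbit. For $\lambda=[3^s,2^{2m},1^r]$ with $r$ even, the algebra is strongly rational if $s\leq1$, not lisse if $s=2$, and lisse but not rational if $s\geq3$.
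\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a simple Lie algebra or $\osp_{1|2n}$, and let $\OO$ be a nilpotent orbit in its even part. Quantum Hamiltonian reduction of the affine vertex algebra $V^k(\g)$ gives the $\W$-algebra $\W^k(\g,\OO)$, with simple graded quotient $\W_k(\g,\OO)$. One would like to know when this quotient is \emph{strongly rational}, that is, lisse and rational. Admissible levels supply many examples \cite{Ara15,AraP,AvE,McR}. At other levels, the known examples mostly come from recognizing the $\W$-algebra as a more familiar object.

Arakawa and Moreau \cite{AM} showed that the minimal $\W$-algebras of type $D$ are lisse at all integer levels $k\geq-2$. Creutzig, Fasquel, Kovalchuk, Linshaw and Nakatsuka \cite{CFKLN} deduced rationality at $k=-1$ from the isomorphism
\begin{equation}\label{eq:old}
\W_{-1}(\so_N,\OO_{\min})\simeq\big(L_{N/2-3}(\osp_{1|2})\otimes\F^{N-4}\big)^{\Z_2}\qquad(N\geq7),
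\end{equation}
where $\F^r$ is the algebra of $r$ free fermions and $\Z_2$ acts by parity. They conjectured a similar isomorphism for the orbits $[3^s,2^{2m},1^r]$. More recently, Arakawa, Creutzig, Kontrec, Linshaw and Sopin \cite{ACKLS} found a BRST version of \eqref{eq:old} at the integer levels $k\geq0$, for even $N$ and again for the minimal orbit. Both proofs use a uniqueness theorem which is special to minimal $\W$-algebras.

We extend \eqref{eq:old} to orbits of arbitrary shape. Levels refer to the form $\frac12\mathrm{tr}$ on $\so_N$, and to the form on $\osp_{1|2n}$ that restricts to $\mathrm{tr}$ on $\spp_{2n}$. Deleting the first column of an orthogonal partition leaves a symplectic partition, and conversely.

\begin{theorem}\label{thm:main}
Let $\lambda$ be an orthogonal partition of $N$ with $r\geq3$ parts equal to $1$. Let $\mu$ be the partition of $2n$ obtained by deleting its first column, and put $\ell=\frac N2-2n-1$. There is a surjective homomorphism
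\[
\W^{1-2n}(\so_N,\OO_\lambda)\longrightarrow\big(\W^{\ell}(\osp_{1|2n},\OO_\mu)\otimes\F^r\big)^{\Z_2},
\]
and it induces an isomorphism
\[
\W_{1-2n}(\so_N,\OO_\lambda)\simeq\big(\W_{\ell}(\osp_{1|2n},\OO_\mu)\otimes\F^r\big)^{\Z_2}.
\]
\end{theorem}

The bound on $r$ cannot be lowered. For $\lambda=[2^2,1^2]$ the left side is a Heisenberg algebra \cite{AKMPP}, while the right side is a lattice algebra. Taking $\mu=[2^s,1^{2m}]$ gives the following.

\begin{corollary}\label{cor:conj}
Both parts of \cite[Conjecture 1.5]{CFKLN} hold. That is, for $m,s\geq0$, $r\geq3$ and $N=3s+4m+r$,
\[
\W_{1-2(m+s)}(\so_N,\OO_{[3^s,2^{2m},1^r]})\simeq\big(\W_{-1+\frac{r-s}2}(\osp_{1|2(m+s)},\OO_{[2^s,1^{2m}]})\otimes\F^r\big)^{\Z_2}.
\]
\end{corollary}

One level lower the fermions disappear, and no hypothesis on the partition is needed.

\begin{theorem}\label{thm:zero}
Let $\lambda$ be an orthogonal partition of $N$ and $\mu$ a symplectic partition of $2n$.
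\begin{enumerate}
\item If $\mu$ is $\lambda$ without its first column, then
$\W_{-2n}(\so_N,\OO_\lambda)\simeq\W_{N/2-2n-2}(\spp_{2n},\OO_\mu)$.
\item If $\lambda$ is $\mu$ without its first column, then
$\W_{-N/2}(\spp_{2n},\OO_\mu)\simeq\W_{2n-2N+4}(\so_N,\OO_\lambda)$.
\end{enumerate}
\end{theorem}

The algebras in Corollary \ref{cor:conj} were expected in \cite{CFKLN} to be strongly rational whenever $r$ is even. We settle this question. The expectation holds exactly when $s\leq1$.

\begin{theorem}\label{thm:rat}
For even $r\geq4$ and $m\geq0$, the algebra $\W_{1-2(m+s)}(\so_N,\OO_{[3^s,2^{2m},1^r]})$ is
\begin{enumerate}
\item strongly rational if $s\leq1$,
\item not lisse if $s=2$,
\item lisse and not rational if $s\geq3$.
\end{enumerate}
\end{theorem}

A conjecture of Shan, Yan and Zhao \cite{SYZ} on associated varieties, whose quasi-lisse part is proved in \cite{ADS}, leads to three families of lisse $\W$-algebras of type $D$ at integer levels. They are listed in \cite{CFKLN}, where their rationality is predicted. Theorems \ref{thm:zero} and \ref{thm:rat} cover all three.

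\begin{corollary}
For even $r\geq4$ and $s\geq3$, the following algebras are strongly rational:
\begin{gather*}
\W_{-2m}(\so_N,\OO_{[2^{2m},1^r]})\simeq L_{r/2-2}(\spp_{2m}),\qquad \W_{1-2m}(\so_N,\OO_{[2^{2m},1^r]}),\\
\W_{-2(m+s)}(\so_N,\OO_{[3^s,2^{2m},1^4]})\simeq L_{2m+4}(\so_s).
\end{gather*}
\end{corollary}

The first isomorphism, and some cases of the last, were known; see \cite{A7,CFKLN}.

Our construction is a chiral form of the column removal of Kraft and Procesi \cite{KP}, and it is modelled on the transfer of generalized Whittaker models under the theta correspondence \cite{GZ}. Row and column removal was applied to admissible collapsing levels in \cite{AvEM}. The idea of obtaining logarithmic modules by BRST reduction of non-semisimple $\osp$-modules comes from \cite{ACKLS}. There the BRST cohomology is identified with the simple $\W$-algebra. We avoid that step by using vertex operators between Weyl modules, of the kind studied in \cite{MY}.

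\subsection*{Future directions}
For every integer $p\geq0$, Theorem \ref{thm:hom} maps $\W^{p-2n}(\so_N,\OO_\lambda)$ to a BRST reduction of $V^\ell(\osp_{p|2n})\otimes\F^{rp}$. We determine the image only for $p\leq1$. Doing so for $p\geq2$ would be a first step towards extending \cite{ACKLS} to all orbits.

\subsection*{Organization of the paper}
In \S\ref{sec:orb} we construct the homomorphism and prove Theorems \ref{thm:main} and \ref{thm:zero}. Theorem \ref{thm:rat} is proved in \S\ref{sec:rat}. Appendix \ref{app} contains a general lemma on BRST complexes that is used in both sections.

\section{Orbifold realization}\label{sec:orb}

\subsection{Preliminary}
We use the Koszul sign rule and write formulas as if all vectors were even. For a vertex superalgebra $V$, put $R_V=V/V_{(-2)}V$. A \emph{point} of $V$ is a homomorphism from $R_V$ to a supercommutative algebra $\Lambda$, regarded as a map on $V$. If $V$ is freely generated, a point is given by arbitrary values on the generators. We extend scalars to $\Lambda$ without comment.

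Let $M$ be a superspace with a non-degenerate even skew form. The free field algebra $\A(M)$ is generated by $M$, with $a_{(0)}a'=\langle a,a'\rangle$. In particular $\A(\C^{0|r})=\F^r$. The symplectic superalgebra of $M$ acts by quadratic currents at level $-\frac12\str_M$.

Let $\fa$ be a finite-dimensional Lie superalgebra with basis $a_i$. Its ghost algebra $\Gh(\fa)$ has generators $b_a$ and $c^i$, of ghost degrees $-1$ and $1$. Given a vertex superalgebra $D$ and an even linear map $\m\colon\fa\to D$, set
\[
C(\fa,D)=D\otimes\Gh(\fa),\qquad d=Q_{(0)},\qquad Q=\sum c^i\m(a_i)-\tfrac12\sum c^ic^jb_{[a_i,a_j]}.
\]
Then $d^2=0$ if and only if the $\m(a)$ are affine currents whose level is minus the Killing form of $\fa$. In this case we call them \emph{constraints} and write $H^\bullet(\fa,D)$ for the cohomology. A point of $D$ is \emph{constrained} if it kills $\m(\fa)$. Extended by zero on the ghosts, it kills the image of $d$, and so defines a point of $H^0(\fa,D)$.

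\subsection{$\W$-algebras}
Let $\g$ be orthosymplectic, and let $\g=\bigoplus\g_j$ be the Dynkin grading of an even $\mathfrak{sl}_2$-triple, with $e\in\g_1$ and $f\in\g_{-1}$. We identify a point of $V^k(\g)$ with the element $J$ of $\g$ such that $a\mapsto\str(aJ)$. Let $\Phi=\A(\g_{1/2})$, for the form $-\str(f[a,a'])$. Define $\chi\colon\g_{>0}\to\Phi$ to be the inclusion on $\g_{1/2}$ and $a\mapsto-\str(af)$ on $\g_{\geq1}$. Then
\[
\W^k(\g,f)=H^0(\g_{>0},V^k(\g)\otimes\Phi),\qquad\m(a)=a+\chi(a).
\]
The currents in $\g_j$ have weight $1-j$, and the neutral fields generating $\Phi$ have weight $\frac12$.

By \cite[Theorem 4.1]{KW}, $\W^k(\g,f)$ is freely generated by fields $w_a$, for $a$ in a basis of $\g^f$. The formula for $w_a$ given there shows that, at a constrained point,
\begin{equation}\label{eq:KW}
w_a=\str(a(J-f))+\big(\text{terms of degree $\geq2$ in $J-f$ and the neutral fields}\big).
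\end{equation}

\begin{lemma}\label{lem:proper}
Let $A$ be a proper graded subalgebra of $\W^k(\g,f)$. There is a nonzero $v\in\g^e$, even or odd, such that every constrained point with $J=f+\epsilon v$ and $\epsilon^2=0$ kills the positive weight part of $A$.
\end{lemma}
\begin{proof}
If $A$ contained every $w_a$ modulo derivatives and products of positive weight elements, it would be the whole algebra, by induction on the weight. So the linear parts of the elements of $A$ are killed by a nonzero functional on $\g^f$. This functional is the pairing with some $v\in\g^e\subset\g_{\geq0}$. The constraints force the neutral fields to vanish at $f+\epsilon v$, and \eqref{eq:KW} applies.
\end{proof}

\subsection{Removing a column}
Let $E$ and $U$ be superspaces with non-degenerate even forms $(\,,)$ and $\langle\,,\rangle$, symmetric and skew respectively. Their isometry superalgebras are $\g_E\simeq\bigwedge^2E$ and $\g_U\simeq S^2U$. Here level $k$ for $\g_E$ means the form $\frac k2\str_E$, and level $\ell$ for $\g_U$ means $\ell\str_U$. The algebra $\A(E\otimes U)$ has commuting currents $\jmath(a)$ for $\g_E$ and $\g_U$, at levels $-\sdim U$ and $-\frac12\sdim E$.

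A point of $\A(E\otimes U)$ is an even map $x\colon E\to U$, with $v\otimes u$ taking a value proportional to $\langle xv,u\rangle$. Define $x^*$ by $(v,x^*u)=\langle xv,u\rangle$. The moment map is proportional to $\str(x^*(a\cdot x))$, so we may normalize $x$ so that
\begin{equation}\label{eq:moment}
\jmath(a)=\str(a\,x^*x)\quad(a\in\g_E),\qquad\jmath(a)=-\str(a\,xx^*)\quad(a\in\g_U).
\end{equation}

Now fix an even nilpotent $f_E\in\g_E$, with Dynkin grading $E=\bigoplus E_j$. Put
\[
P=E_{>0},\qquad E^\sharp=E_0\cap\ker f_E,\qquad U'=E/\ker f_E,
\]
and let $x_0\colon E\to U'$ be the projection. The form $\langle x_0v,x_0v'\rangle=(v,f_Ev')$ is skew and non-degenerate. We have $x_0^*x_0=f_E$, and $f_U=x_0x_0^*$ is the map induced by $f_E$. So the partition of $f_U$ is that of $f_E$ without its first column. Its Dynkin grading is $U'_{j-1/2}=x_0(E_j)$. The map $x_0^*$ is injective, and $x_0$ restricts to an isomorphism $y_0\colon P\to U'_{\geq0}$.

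Let $T$ be any superspace with a non-degenerate even skew form, placed in degree zero. Set
\[
U=U'\oplus T,\qquad\fq=\g_T\ltimes(\g_U)_{>0},\qquad k=-\sdim U,\qquad\ell=\tfrac12\sdim E-\sdim U-2.
\]
Call an even map $\xi=(\xi',\theta)\colon E\to U'\oplus T$ with coefficients in $\Lambda$ \emph{allowed} if $\xi|_P=0$ and $\xi'$ raises degrees by at least $\frac12$.

\begin{theorem}\label{thm:hom}
There is a homomorphism
\[
\phi\colon\W^k(\g_E,f_E)\longrightarrow H^0\big(\fq,V^\ell(\g_U)\otimes\Phi_U\otimes\A(E^\sharp\otimes T)\big).
\]
The constraints are $a+\chi(a)$ for $a\in(\g_U)_{>0}$, and the diagonal currents for $\g_T$. The map $\phi$ preserves weights and commutes with the isometries of $E^\sharp$.

For each allowed $\xi$, put $x=x_0+\xi$. There is a constrained point $\p_\xi$ of $V^\ell(\g_U)\otimes\Phi_U\otimes\A(E^\sharp\otimes T)$, equal to $xx^*$ on the first factor and to $\theta|_{E^\sharp}$ on the last, such that $\p_\xi(\phi(w))$ is the value of $w$ at $J=x^*x$ with vanishing neutral fields.
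\end{theorem}

\begin{proof}
Let $\fa=(\g_E)_{>0}\oplus\g_U$ and $D=V^\ell(\g_U)\otimes\A(E\otimes U)\otimes\Phi_E$. Put $\m(a)=\jmath(a)+\chi(a)$ on the first summand of $\fa$, and $\m(a)=a+\jmath(a)$ on the second. These are constraints, since the Killing form of $\g_U$ is $(\sdim U+2)\str_U$. The map $\jmath\colon V^k(\g_E)\to\A(E\otimes U)$ induces a homomorphism $\W^k(\g_E,f_E)\to H^0(\fa,D)$. Give $E_i\otimes U_j$ the weight $\frac12-i-j$. Then $\m(\fa_j)$ has weight $1-j$, and $x_0$ vanishes on all fields of nonzero weight. We apply Lemma \ref{lem:gauge} twice.

\emph{Step 1.} The fields $P\otimes U$ are the coordinates on $Y=\Hom(P,U)$, and $E_{<0}\otimes U$ are their momenta. Thus $D=\D_Y\otimes B$, where
\[
B=V^\ell(\g_U)\otimes\A(M),\qquad M=(E_0\otimes U)\oplus(\g_E)_{1/2}.
\]
Since $(\g_E)_{>0}=\gl(P)_{>0}\oplus(P\wedge E_0)\oplus\bigwedge^2P$, the constraints have the form required in the lemma. Take the abelian ideal $\fz=\bigwedge^2P$. Its constraints are the components of the map
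\[
y\longmapsto\langle y\cdot,y\cdot\rangle-\langle y_0\cdot,y_0\cdot\rangle
\]
from $Y$ to skew forms on $P$. Identify $P$ with $U'_{\geq0}$, and tangent vectors at $y_0$ with bilinear forms on $P\times U$. The differential of this map is then antisymmetrization on $P\times P$, so it is surjective. A form in its kernel extends to a symmetric form on $U$, so the kernel is $\g_Uy_0=\fa y_0$. Hence the lemma gives a map $H^0(\fa,D)\to H^0(\fs,B)$.

A pair $(a_E,a_U)$ fixes $y_0$ exactly when $a_Uy_0=y_0a_E|_P$. So the projection $\fs\to\g_U$ has the abelian kernel $\fz'\simeq P\otimes E_0$. Its image consists of the elements that strictly raise degrees on $U'_{\geq0}$. This includes $(\g_U)_{>0}$. A homogeneous element of degree $\leq0$ in the image kills $U'_{\geq0}$, so it lies in $S^2(U'_{>0}\oplus T)$, hence in $S^2T$. Therefore $\fs/\fz'=\fq$.

\emph{Step 2.} The new constraint attached to $v\wedge v'\in\fz'$, where $v\in P$ and $v'\in E_0$, is a nonzero multiple of $v'\otimes y_0v$ plus $\chi(v\wedge v')$. These constraints are affine in the free fields and commute with each other. Their linear parts are independent and span an isotropic subspace $I\simeq E_0\otimes U'_{\geq0}$ of $M$, orthogonal to $E^\sharp\otimes T$. Choose a graded decomposition
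\[
M=(I\oplus I^\vee)\perp M',\qquad E^\sharp\otimes T\subset M',
\]
with $I^\vee$ isotropic and all summands stable under the isometries of $E^\sharp$. Then $\A(M)=\D_{Y'}\otimes\A(M')$, where the coordinates on $Y'$ are the constraints of $\fz'$ and the momenta span $I^\vee$.

Every constraint of $\fs$ is a current of $V^\ell(\g_U)$ plus a polynomial of degree at most two in the free fields. Since $\fz'$ is an ideal, the derivatives of this polynomial with respect to the momenta are linear in the coordinates. So Lemma \ref{lem:gauge} applies to $\fz'$ and the fixed point $0\in Y'$. It gives a map to
\[
H^0(\fq,V^\ell(\g_U)\otimes\A(M')),
\]
with constraints $a+\chi'(a)$, where $\chi'(a)\in\A(M')$. Let $\phi$ be the composite of the three maps.

\emph{Step 3.} Let $\xi$ be allowed. The form $\langle x\cdot,x\cdot\rangle-\langle x_0\cdot,x_0\cdot\rangle$ vanishes on $E_i\times E_j$ when $i+j>0$. Thus $x^*x\in f_E+(\g_E)_{\geq0}$. By \eqref{eq:moment}, the point $(xx^*,x,0)$ of $D$ is constrained, and it lies over $y_0$. By the lemma, its restriction $\p_\xi$ to $V^\ell(\g_U)\otimes\A(M')$ is constrained and has the stated properties.

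\emph{Step 4.} It remains to identify $M'$ and $\chi'$. For $j>0$, the parts of $M$ of weight $\frac12\mp j$ are $E_0\otimes U_{\pm j}$, and they are exhausted by $I$ and $I^\vee$. So $M'$ has pure weight $\frac12$. As superspaces,
\[
(\g_E)_{1/2}\simeq\gl(P)_{1/2}\oplus(E_0\otimes U'_0),\quad(\g_U)_{1/2}\simeq\gl(P)_{1/2}\oplus(U'_{1/2}\otimes T),\quad E_0\simeq U'_{1/2}\oplus E^\sharp.
\]
Removing two copies of $E_0\otimes U'_0$ from $M$ in weight $\frac12$ shows that $M'$ has the same dimension as $(\g_U)_{1/2}\oplus(E^\sharp\otimes T)$.

For $a$ of degree $j$, the element $\chi'(a)$ has weight $1-j$. So it is zero for $j>1$, a scalar for $j=1$, and a vector of $M'$ for $j=\frac12$. Evaluating the constraint at $\p_0$ shows that the scalar is $-\str(af_U)$. For $a,a'\in(\g_U)_{1/2}$, the current relations now give
\[
\chi'(a)_{(0)}\chi'(a')=-\str(f_U[a,a']).
\]
Hence $\chi'$ embeds $(\g_U)_{1/2}$ isometrically in $M'$. The image is fixed by the isometry $-1$ of $E^\sharp$, so it is orthogonal to $E^\sharp\otimes T$. By the dimension count, $\A(M')=\Phi_U\otimes\A(E^\sharp\otimes T)$ and $\chi'=\chi$ on $(\g_U)_{>0}$. Finally, for $a\in\g_T$ the element $\chi'(a)$ is quadratic. It acts naturally on $E^\sharp\otimes T$, and by the adjoint action on $(\g_U)_{1/2}$. This determines it.
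\end{proof}

We next compute the leading terms of $\phi$. An element $a\in\g_E^{f_E}$ induces $a'\in\g_{U'}^{f_U}$ with $x_0a=a'x_0$. The subspace $\bigwedge^2\ker f_E$ lies in $\g_E^{f_E}$ and maps to zero.

\begin{lemma}\label{lem:lead}
\begin{enumerate}
\item The map $a\mapsto a'$ is onto $\g_{U'}^{f_U}$.
\item Every $v\in(\g_U)_{\geq0}$ with no $\g_T$-component equals $\xi x_0^*+x_0\xi^*$ for an allowed $\xi$ supported on $E_{<0}$. We may take $\theta=0$ if $v\in\g_{U'}$, and $\xi'=0$ if $v\in U'\otimes T$.
\item For allowed $\xi$,
\begin{equation}\label{eq:lead}
\p_\xi(\phi(w_a))=\str\big(a'(\xi'x_0^*+x_0\xi'^*)\big)+\str(a\,\theta^*\theta)+\cdots,
\end{equation}
where the omitted terms have degree at least two in the entries of $\xi'$ and $\theta^*\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The equation $x_0a=a'x_0$ prescribes the form $(a\cdot,\cdot)$ on $E\times x_0^*(U')$. On $x_0^*(U')\times x_0^*(U')$ it is $\langle a'f_U\cdot,\cdot\rangle$, which is skew because $a'$ and $f_U$ commute. So it extends to a skew form on $E$. The resulting $a$ satisfies $ax_0^*=x_0^*a'$ by adjunction, and therefore commutes with $f_E=x_0^*x_0$.

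(2) The symmetric form $\langle v\cdot,\cdot\rangle$ is supported on the spaces $U_i\times U_j$ with $i+j\leq0$, and it vanishes on $T\times T$. So it is the symmetrization of $\langle v_1\cdot,\cdot\rangle$, for some $v_1$ of non-negative degree supported on $U'_{\leq0}$. Since $x_0^*$ is injective of degree $-\frac12$, we can write $v_1=\xi x_0^*$ with $\xi$ as required.

(3) We have $x^*x-f_E=x_0^*\xi'+\xi'^*x_0+\xi'^*\xi'+\theta^*\theta$. Apply \eqref{eq:KW}, the relations $x_0a=a'x_0$ and $ax_0^*=x_0^*a'$, and cyclicity of the supertrace.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:zero}}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Take $T=0$, with $E$ purely even for (1) and purely odd for (2). Theorem \ref{thm:hom} gives $\phi\colon\W^k(\g_E,f_E)\to\W^\ell(\g_U,f_U)$. In case (1) the levels are as stated. In case (2), $k=N$ and $\ell=N-n-2$, and the usual levels are $-k/2$ and $-2\ell$.

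Suppose that the image is proper, and take $v$ from Lemma \ref{lem:proper}. By Lemma \ref{lem:lead}(2), there is an allowed $\xi$, proportional to $\epsilon$, with $xx^*=f_U+\epsilon v$. Then \eqref{eq:lead} gives
\[
0=\p_\xi(\phi(w_a))=\epsilon\str(a'v)
\]
for all $a$. By Lemma \ref{lem:lead}(1), $v=0$, a contradiction. So $\phi$ is onto, and the two algebras have the same simple graded quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $E=\C^{N|0}$ and $T=\C^{0|1}$. Then $\g_T=0$, $\g_U=\osp_{1|2n}$, $\dim E^\sharp=r$, $k=1-2n$ and $\ell=\frac N2-2n-1$. With $\W'=\W^\ell(\osp_{1|2n},\OO_\mu)$, we obtain
\[
\phi\colon\W^k(\so_N,\OO_\lambda)\longrightarrow\W'_{\bar0}\otimes\F^r_{\bar0}\oplus\W'_{\bar1}\otimes\F^r_{\bar1}.
\]
Let $\eta_1,\eta_2$ be odd parameters. For linear forms $\theta_1,\theta_2$ on $E$ that vanish on $P$, take $\xi=(0,\eta_1\theta_1+\eta_2\theta_2)$. Then \eqref{eq:lead} says that
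\begin{equation}\label{eq:wedge}
\p_\xi(\phi(w_a))=c\,\eta_1\eta_2\,(\theta_1\wedge\theta_2)(a)\qquad(a\in{\textstyle\bigwedge^2}\ker f_E),
\end{equation}
with a constant $c\neq0$.

The weight one space of $\W'\otimes\F^r$ is the sum of $\bigwedge^2E^\sharp\subset\F^r$ and a trivial $O_r$-module. By equivariance, $\phi$ maps the currents of $\so_r=\bigwedge^2E^\sharp$ into the first summand. This map is injective by \eqref{eq:wedge}. For $r\geq3$ these currents generate $\F^r_{\bar0}$, and $\F^r_{\bar0},\F^r_{\bar1}$ are inequivalent simple modules over it. Therefore
\[
\operatorname{im}\phi=A_{\bar0}\otimes\F^r_{\bar0}\oplus A_{\bar1}\otimes\F^r_{\bar1}
\]
for a graded subspace $A=A_{\bar0}\oplus A_{\bar1}$ of $\W'$.

This subspace is a subalgebra. Indeed, let $a,a'\in A$ be homogeneous, and let $u,u'\in\F^r$ be nonzero of the same respective parities. Then $Y(a,z)a'\otimes Y(u,z)u'$ has coefficients in $A\otimes\F^r$. Since $Y(u,z)u'$ is a nonzero Laurent series, $Y(a,z)a'$ has coefficients in $A$.

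Suppose that $A\neq\W'$, and take $v$ from Lemma \ref{lem:proper}. If $v$ is even, the argument for Theorem \ref{thm:zero} gives a contradiction, since the point used there vanishes on the fermions.

If $v$ is odd, regard it as a linear form on $U'$. Write $v=\theta_1x_0^*$ with $\theta_1$ supported on $E_{<0}$, by Lemma \ref{lem:lead}(2). The form $\theta_1$ is nonzero on $\ker f_E$. Otherwise $\theta_1=\theta'x_0$, and $v=\theta'f_U$ would lie in $[f_U,\g_U]\cap\g_U^e=0$. Choose $\theta_2\neq0$ vanishing on $(E^\sharp)^\perp$. Then $\theta_2x_0^*=0$, so $\p_\xi$ has $J=f_U+\eta_1v$, and its values on the fermions are multiples of $\eta_2$. Hence $\p_\xi(A\otimes\F^r)\subset\C[\eta_2]$. But $\theta_1$ and $\theta_2$ are independent on $\ker f_E$, so this contradicts \eqref{eq:wedge}.

Thus $\phi$ is onto. The level $\ell$ is not critical, because $2\ell+2n+1=N-2n-1\geq2$. So $\W_\ell(\osp_{1|2n},\OO_\mu)\otimes\F^r$ is simple, and so is its even part. This even part is a graded quotient of $\W^k(\so_N,\OO_\lambda)$, which proves the isomorphism.
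\end{proof}

\section{Rationality}\label{sec:rat}

Throughout this section $r\geq4$ is even and $q=\frac r2-1\geq1$. Put
\[
\V=\W_{q-s/2}(\osp_{1|2(m+s)},\OO_{[2^s,1^{2m}]}),\qquad\W=(\V\otimes\F^r)_{\bar0}.
\]
By Corollary \ref{cor:conj}, $\W$ is the algebra of Theorem \ref{thm:rat}. That theorem follows from Propositions \ref{prop:lisse}, \ref{prop:rat} and \ref{prop:log}.

\subsection{Removing the second column}
Let $s\geq1$. Apply Theorem \ref{thm:hom} to $E=\C^{1|2(m+s)}$ and $T=\C^{2q|0}$. Then
\[
U'=\C^{0|s},\quad f_U=0,\quad E^\sharp=\C^{1|2m},\quad\g_U=\osp_{s|2q},\quad\fq=\spp_{2q}.
\]
The level $k=s-2q$ is $q-\frac s2$ in the normalization of the introduction. Moreover $\ell=-\kappa/2$, where
\[
\kappa=2m+4q+3
\]
is the level of $\so_s\subset\g_U$. So $\phi$ maps the universal $\W$-superalgebra covering $\V$ to
\[
\HH=H^0\big(\fq,V^\ell(\g_U)\otimes\A(E^\sharp\otimes T)\big).
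\]

The weight spaces of this complex are finite-dimensional. Its weight zero part is $\bigwedge\fq^*$, so $\HH\neq0$. The shifted level of $\g_U$, normalized like $\kappa$, is
\[
K=\kappa+s-2q-2=s+2q+2m+1\neq0.
\]
The Sugawara, free field and ghost conformal vectors therefore add up to a conformal vector $L$ of $\HH$.

The constraints eliminate the $\fq$-currents. Since $\ker f_E=x_0^*(U')\oplus E^\sharp$, the constrained points form the superspace
\[
\mathcal N=\so_s\times\Hom(\ker f_E,T),\qquad\ker f_E\simeq\C^{1|s+2m}.
\]

\begin{proposition}\label{prop:onto}
The map $\phi$ is onto $\HH$, and $R_\HH\simeq\C[\mathcal N]^{Sp_{2q}}$.
\end{proposition}
\begin{proof}
Give the complex Li's filtration \cite{Li2}, which is finite on each weight space. The associated graded complex is the classical BRST complex on the arc space. The constraints and their derivatives are part of a free generating set of its coordinate ring. So its cohomology is $H^\bullet(\fq[t],\C[J_\infty\mathcal N])$, which vanishes in negative degrees. Hence
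\begin{equation}\label{eq:gr}
\gr\HH\hookrightarrow\C[J_\infty\mathcal N]^{\fq[t]}
\end{equation}
for the induced filtration on $\HH$.

By \cite[Theorem 1.1(2)]{LS}, the arc space invariants of $Sp_{2q}$ on any number of copies of $T$ are generated by the pairings, as a differential algebra. The multilinear case gives the same statement with odd variables, by polarization. So the right side of \eqref{eq:gr} is generated as a differential algebra by the linear functions on $\so_s$ and the entries of $\theta^*\theta$, for $\theta\in\Hom(\ker f_E,T)$.

For $v\in\so_s$, choose $\xi'$ linearly in $v$ as in Lemma \ref{lem:lead}(2). Extend $\theta$ by zero on $P$. Since $\xi'^*$ has image in $P$, the point $\p_{(\xi',\theta)}$ is $(v,\theta)\in\mathcal N$. By \eqref{eq:lead}, the symbol of $\phi(w_a)$ is
\[
\str(a'v)+\str(a\,\theta^*\theta)
\]
modulo products of invariants. Taking first $a\in\bigwedge^2\ker f_E$, and then using Lemma \ref{lem:lead}(1), we see that these symbols generate $\C[\mathcal N]^{Sp_{2q}}$.

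Thus \eqref{eq:gr} is bijective and the $\phi(w_a)$ strongly generate $\HH$. The first step of the filtration is spanned by monomials containing a derivative, so it equals $\HH_{(-2)}\HH$.
\end{proof}

In particular $\V=\HH/\mathcal I$, where $\mathcal I$ is the maximal graded ideal of $\HH$.

\subsection{The lisse property}

\begin{proposition}\label{prop:lisse}
For $s\geq1$, the algebra $\W$ is lisse if and only if $s\neq2$.
\end{proposition}
\begin{proof}
Suppose that $s\neq2$. The even part of $\ker f_E$ is a line, so every entry of $\theta^*\theta$ involves odd variables and is nilpotent. For $s=1$ this shows that $\V$ is lisse. For $s\geq3$, the homomorphism $V^\ell(\g_U)\to\A(\C^\kappa\otimes U)$ induces a nonzero graded map from $\HH$ to the corresponding BRST cohomology. Its kernel lies in $\mathcal I$. It sends the $\so_s$-currents to currents of free fermions, which generate the lisse algebra $L_\kappa(\so_s)$. So these currents are nilpotent in $R_\V$, and $\V$ is lisse.

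We pass to $\W$. The algebra $R_\W$ is finitely generated by Theorem \ref{thm:main}, and its nilradical is a Poisson ideal. This ideal contains the positive weight part of the lisse subalgebra $\F^r_{\bar0}$. Hence $SO_r$ acts trivially modulo the nilradical. Since $-1\in SO_r$, the nilradical also contains the image of $\V_{\bar1}\otimes\F^r_{\bar1}$.

Let $\p$ be a $\C$-point of $\W$, and let $\psi$ be a fermion with $\psi_{(0)}\psi=1$. For $a,a'\in\V_{\bar1}$ we get
\[
0=\p\big((a\otimes\psi)_{(0)}(a'\otimes\psi)\big)=\pm\p(a_{(-1)}a').
\]
So $\p|_{\V_{\bar0}}$, extended by zero, is a point of $\V$. It therefore vanishes in positive weights, and so does $\p$. Thus $\W$ is lisse.

Now let $s=2$. Let $h$ be the $\so_2$-current with eigenvalues $\pm1$ on $U'$. It is primary, and $h_{(1)}h=\kappa$. The only charged generators of the complex are $2q$ odd currents of charge $1$ and $2q$ odd currents of charge $-1$. By the PBW theorem,
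\begin{equation}\label{eq:charge}
L_0\geq h_{(0)}^2/4q
\end{equation}
on the complex, and hence on $\W$.

For $i\in\Z$, spectral flow \cite{Li1} turns $\W$ into a simple module $\W^{(i)}$. On it, $h_{(0)}$ and $L_0$ act as $h_{(0)}+i\kappa$ and $L_0+ih_{(0)}+i^2\kappa/2$. By \eqref{eq:charge} its weights are bounded below. If two of these modules were isomorphic, then $\W\simeq\W^{(i)}$ for some $i\neq0$. So $\W$ would contain a vector of charge $-i\kappa$ and weight $i^2\kappa/2$. This contradicts \eqref{eq:charge}, since $\kappa>2q$. Hence $\W$ has infinitely many simple positive energy modules, and is not lisse.
\end{proof}

\subsection{The rational cases}

\begin{proposition}\label{prop:rat}
For $s\leq1$, the algebra $\W$ is strongly rational.
\end{proposition}
\begin{proof}
It suffices to find a conformally embedded, $\Z$-graded, strongly rational subalgebra. Indeed, the integer weight part of $\W$ is then a simple conformal extension of CFT type, so it is strongly rational by \cite{CMSY}. The algebra $\W$ is a simple current extension of this part, of order at most two, and so is strongly rational as well \cite{CKM}. For $s=0$, we take $L_q(\osp_{1|2m})_{\bar0}\otimes\F^r_{\bar0}$; see \cite[\S7]{CL}.

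Let $s=1$, $n=m+1$, $\g=\osp_{1|2n}$ and $l=q-\frac12$. Let $H_f$ denote the minimal reduction with respect to the subalgebra $\spp_{2n}$. We claim that
\begin{equation}\label{eq:partial}
\W^l(\g,f)\otimes\F^1\simeq H_f(V^l(\g)).
\end{equation}
We have $\g_{>0}=(\spp_{2n})_{>0}\oplus\C u$, with $u$ odd. The neutral fermion $\chi(u)$ and $\F^1$ generate $\D_Y$, for $Y=\C^{0|1}$. We may choose the coordinate $t$ so that $\chi(u)$ is the momentum plus a multiple of $t$. Lemma \ref{lem:gauge}, with $\fz=0$ and $y_0=0$, then gives a map from left to right in \eqref{eq:partial}.

In the proof of that lemma, $\fk$ is now spanned by $t$ and the ghost $c^u$. Filter $Z$ by the powers of the ideal $(\fk)$. The $p$-th quotient is $\bar Z\otimes S^p(\C[\partial]\fk)$, which is acyclic for $p>0$. All weights are non-negative and $\fk$ has weight $\frac12$, so the filtration is finite in each weight. Thus $Z\to\bar Z$ is a quasi-isomorphism, which proves \eqref{eq:partial}.

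The level $l$ is admissible for $\spp_{2n}$. The level $l'$ defined by
\[
l'+n+1=\frac{l+n+1}{2l+2n+1}=\frac{2q+2n+1}{4(q+n)}
\]
is non-degenerate admissible. Under these two conditions, \cite{CGL} shows that $L_l(\g)$ is a conformal extension of $L_l(\spp_{2n})\otimes\W_{l'}(\spp_{2n},\OO_{\mathrm{prin}})$.

The functor $H_f$ is exact on the Kazhdan--Lusztig category \cite{Ara15}, and it sends $L_l(\spp_{2n})$ to $\W_l(\spp_{2n},\OO_{\min})$ \cite{Ara05}. So $H_f(L_l(\g))$ is a quotient of \eqref{eq:partial} that conformally contains the simple algebra
\[
\W_l(\spp_{2n},\OO_{\min})\otimes\W_{l'}(\spp_{2n},\OO_{\mathrm{prin}}).
\]
The same is then true of its simple quotient $\V\otimes\F^1$. The second factor is strongly rational \cite{AraP}. The first is a Virasoro minimal model if $m=0$. Otherwise it is a conformal extension of $L_q(\spp_{2m})$ times a strongly rational principal $\W$-algebra of $\spp_{2q}$ \cite[\S7]{CL}. Tensoring with $\F^{r-1}_{\bar0}$ gives the required subalgebra of $\W$.
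\end{proof}

\subsection{Logarithmic modules}
Let $s\geq3$. Let $\sU=\C^{s|2q}$ be $U$ with reversed parity, so that its form is symmetric, and put $\delta=s-2q$. The Casimir element of $\g_U$ acts on $\sU^{\otimes i}$ as
\begin{equation}\label{eq:cas}
\Omega=i(\delta-1)+2\sum_{a<b}(s_{ab}-e_{ab}),
\end{equation}
where $s_{ab}$ and $e_{ab}$ are the flips and contractions of the Brauer algebra.

For a finite-dimensional $\g_U$-module $M$, let $V(M)$ be its Weyl module, graded with $M$ in degree zero. Put
\[
\sH(M)=H^0\big(\fq,V(M)\otimes\A(E^\sharp\otimes T)\big).
\]
This is a $\frac12\Z_{\geq0}$-graded $\HH$-module. Its degree zero part is $M^\fq$, on which $L_0=\Omega/2K$. The quotient $\sH(M)/\mathcal I\sH(M)$ is a $\V$-module. The next lemma lets us show that a vector survives in it.

\begin{lemma}\label{lem:lower}
Let $\pi\colon\sU\otimes M'\to M$ be a homomorphism of finite-dimensional $\g_U$-modules. Suppose that $\Omega$ acts on $M$ by a scalar $c$, and has no eigenvalue in $c+2K\Z_{>0}$ on $\sU\otimes M'$. If $y\in(M')^\fq$ lies in $\mathcal I\sH(M')$, then $\pi(u\otimes y)\in\mathcal I\sH(M)$ for all $u\in\C^s$.
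\end{lemma}
\begin{proof}
Let $at^j$ act on $\sU[z^{\pm1}]$ by $az^{-j}$, and grade by powers of $z$. We extend $\pi$ to a graded $\g_U[t]$-map
\[
\sU[z^{\pm1}]\otimes M'\longrightarrow V(M),
\]
equal to zero in negative degrees. Suppose it is defined in degrees less than $n$, where $n\geq1$. The part of degree $\leq n$, modulo the part of degree $<n$, is $\sU\otimes M'$ with $t\g_U[t]$ acting by zero. Inducing to the affine algebra and pushing out gives a graded extension
\[
0\to V(M)\to\mathcal E\to V(\sU\otimes M')\to0,
\]
with the top of the quotient in degree $n$. The Sugawara operator $L_0$ minus the degree is an endomorphism of $\mathcal E$. It acts by $c/2K$ on $V(M)$, and by hypothesis it does not have this eigenvalue on the quotient. So the sequence splits, and the retraction extends our map to degree $n$.

By Frobenius reciprocity we obtain a map of affine modules $\sU[z^{\pm1}]\otimes V(M')\to V(M)$. Let $\Theta_u[n]$ be its restriction to $uz^n\otimes V(M')$, and put $\Theta_u(\zeta)=\sum_n\Theta_u[n]\zeta^n$. Then
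\[
[a_{(j)},\Theta_u(\zeta)]=\zeta^j\Theta_{au}(\zeta).
\]
For $u\in\C^s$ this field commutes with the $\fq$-currents, so it passes to cohomology. By Dong's lemma it is local with every field $Y(w,z)$, $w\in\HH$.

For $w\in\mathcal I$, locality gives $(z-\zeta)^p\Theta_u(\zeta)Y(w,z)y'\equiv0$ modulo $\mathcal I\sH(M)$, for large $p$ and all $y'\in\sH(M')$. Multiplication by $z-\zeta$ is injective on Laurent series in $z$ whose coefficients are Laurent series in $\zeta$. So every $\Theta_u[n]$ maps $\mathcal I\sH(M')$ into $\mathcal I\sH(M)$. Finally, $\Theta_u[0]y=\pi(u\otimes y)$.
\end{proof}

If $\delta\geq0$, put $j=\delta+1$ and let $M_i\subset\sU^{\otimes i}$ be the alternating tensors. If $\delta<0$, put $j=3-\delta$ and let $M_i$ be the traceless symmetric tensors. This defines $M_i$ for $0\leq i\leq j$. In both cases put $M_{j+1}=\sU\otimes M_j$. Then $M_{i+1}\subset\sU\otimes M_i$ for all $i\leq j$.

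\begin{lemma}\label{lem:tensor}
\begin{enumerate}
\item For $i\leq j$, the operator $\Omega$ acts on $M_i$ by a scalar $c_i$. Its eigenvalues on $\sU^{\otimes2}\otimes M_i$ are integers less than $c_i+2K$.
\item There are $y,y'\in M_{j+1}^\fq$ with $\Omega y\in\C^\times y'$ and $\Omega y'=0$, such that $y'$ has a nonzero component in $(\C^s)^{\otimes(j+1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a partition $\nu$, let $c(\nu)$ be the sum over its boxes of $2\,\mathrm{content}+\delta-1$. By \eqref{eq:cas}, $c_i=c(\nu_i)$, where $\nu_i=(1^i)$ or $(i)$ respectively. Consider $\prod(\Omega-c(\nu))$, over the partitions $\nu$ obtained from $\nu_i$ by two steps, each adding or removing a box. This is an element of the Brauer algebra on $i+2$ strands, polynomial in $\delta$.

Let $\mathcal L$ be spanned by the diagrams that join two of the last $i$ inputs, and by the elements $D(s_{ab}\pm1)$. Here $D$ is a diagram, $a,b$ are among the last $i$ inputs, and the sign is chosen so that $s_{ab}\pm1$ kills $M_i$. The space $\mathcal L$ is independent of $\delta$ and kills $\sU^{\otimes2}\otimes M_i$. For the group $O_\delta$ with $\delta$ large, the Brauer algebra is semisimple and acts faithfully, so $\mathcal L$ is the full annihilator. By Pieri's rule the product lies in $\mathcal L$ for large $\delta$, hence for all $\delta$. So each eigenvalue is one of the $c(\nu)$.

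If $\delta\geq0$, each step raises $c$ by at most $\delta+3$, while $2K=2(\delta+4q+2m+1)\geq2\delta+10$. If $\delta<0$, the two steps raise $c$ by at most $5-\delta$ and $7-\delta$, while $2K=2(2s-\delta+2m+1)\geq14-2\delta$.

(2) Let $\delta\geq0$. Choose a unit vector $u\in\C^s$ and a nonzero $\omega\in\bigwedge^\delta(u^\perp\cap\C^s)$. With dual bases $u_a,u^a$ of $\sU$, put
\[
y=u\otimes(u\wedge\omega),\qquad y'=\sum_au^a\otimes(u_a\wedge\omega).
\]
Both tensors have symmetry type $(2,1^\delta)$. On that type, \eqref{eq:cas} reduces to $-2\sum_be_{1b}$. This gives $\Omega y=-2y'$ and $\Omega y'=-2(\delta-j+1)y'=0$. Contracting the first factor of $y'$ with $u$ gives $u\wedge\omega\neq0$.

Let $\delta<0$. View $\sU\otimes S^j\sU$ as the space of polynomial vector fields of degree $j$ in $x\in\sU$. Those orthogonal to $x$ have symmetry type $(j,1)$. On them, \eqref{eq:cas} reduces to $-|x|^2\Delta-2x\operatorname{div}$. Let $x'$ be the $\C^s$-component of $x$, and let $h$ be the $(j-1)$-st power of a nonzero isotropic linear form in $x'$. Put
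\[
y=|x'|^2\nabla h-(j-1)hx',\qquad y'=|x|^2\nabla h-(j-1)hx.
\]
Both are orthogonal to $x$, and the component of $y'$ in $(\C^s)^{\otimes(j+1)}$ is $y\neq0$. We compute
\[
\Delta y=2(s+j-3)\nabla h,\qquad\operatorname{div}y=-(j-1)(s+j-3)h.
\]
The same formulas hold for $y'$ with $\delta$ in place of $s$. Hence $\Omega y=-4qy'$ and $\Omega y'=\Delta y'=0$. In particular $y'\in M_{j+1}$.

It remains to move $y$ into $M_{j+1}$. The eigenvalues of $\Omega$ on $|x|^2S^{j-2}\sU$ are $i(i+\delta-2)\leq0$, for $i=j-2,j-4,\dots$. On $S^j\sU$ we have $\Omega=j-|x|^2\Delta$. So $M_j$ is a direct summand of $S^j\sU$, and we replace $y$ by its projection to $\sU\otimes M_j$.
\end{proof}

\begin{proposition}\label{prop:log}
For $s\geq3$, the algebra $\W$ has a $\frac12\Z_{\geq0}$-graded module on which $L_0$ is not semisimple. In particular, $\W$ is not rational.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:tensor}(1), Lemma \ref{lem:lower} applies to the contraction $\sU\otimes M_{i+1}\to M_i$ of the first two factors, for each $i\leq j$. Suppose that $y'\in\mathcal I\sH(M_{j+1})$. Then every complete contraction of $y'$ with vectors of $\C^s$ lies in $\mathcal I\sH(\C)=\mathcal I$. One of these contractions is a nonzero multiple of the vacuum, which is impossible.

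So $y$ and $y'$ span a Jordan block of $L_0$ in the $\V$-module $\sH(M_{j+1})/\mathcal I\sH(M_{j+1})$. Tensor this module with $\F^r$ and restrict to $\W$. The result is not completely reducible, since $L_0$ is semisimple on every simple graded module.
\end{proof}

\appendix
\section{Gauge fixing in BRST complexes}\label{app}

For a finite-dimensional superspace $Y$, let $\D_Y$ be the free field algebra generated by the linear coordinates on $Y$ and their conjugate momenta. Let $B$ be a vertex superalgebra. Consider constraints $\m\colon\fa\to\D_Y\otimes B$ of the form
\[
\m(a)=X_a+m_a,\qquad m_a\in\C[Y]\otimes B,
\]
where $X_a$ is a sum of products of an affine function and a momentum. Then $\fa$ acts on $Y$ by the vector fields $X_a$.

\begin{lemma}\label{lem:gauge}
Let $y_0$ be a $\C$-point of $Y$ and $\fz\subset\fa$ an abelian ideal. Suppose that $\m(\fz)\subset\C[Y]$, that these functions vanish at $y_0$, and that their differentials induce an isomorphism $T_{y_0}Y/\fa y_0\simeq\fz^*$. Let $\fs\subset\fa/\fz$ be the stabilizer of $y_0$.

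Then $a\mapsto m_a(y_0)$ defines constraints for $\fs$ in $B$, and there is a homomorphism
\[
\rho\colon H^0(\fa,\D_Y\otimes B)\longrightarrow H^0(\fs,B).
\]
If $\p$ is a constrained point lying over $y_0$, then $\p|_B$ is constrained and $\p=\p|_B\circ\rho$ on cohomology. The map $\rho$ can be chosen to respect a given weight grading and reductive group of symmetries of the data.
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} Choose a vector space complement of $\fz$ in $\fa$. Let $\mathcal Y$ be the superspace whose coordinates are those of $Y$, the $b_z$ for $z\in\fz$, and the ghosts $c^\alpha$ of $\fa/\fz$. Then $\D_Y\otimes\Gh(\fa)=\D_{\mathcal Y}$. Grade this algebra by \emph{order}, giving coordinates order zero and momenta order one, with $\partial$ raising the order by one. Since $\fz$ is an abelian ideal,
\[
Q=Q_1+Q_0,
\]
where $Q_1\in\D_{\mathcal Y}$ has order one and $Q_0\in\C[\mathcal Y]\otimes B$. In particular $d$ preserves $\C[\mathcal Y]$.

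Choose affine functions $t^i$ on $Y$ that vanish at $y_0$ and whose differentials form a basis of $(\fa y_0)^*$. Let $\fk\subset\C[\mathcal Y]$ be spanned by the $t^i$, $dt^i$, $b_z$ and $db_z$. Let $c^\sigma$ be ghosts lifting a basis of $\fs^*$. At the point $o=(y_0,0,0)$, the linear part of $db_z$ is that of $\m(z)$, and the linear parts of the $dt^i$ form a basis of $\fs^\perp$. So this basis of $\fk$, together with the $c^\sigma$, is a coordinate system $(u^i)$ at $o$. The complex $(\fk,d)$ is acyclic.

Let $\mathcal O$ be the localization of $\C[\mathcal Y]$ at the even functions of ghost degree zero that do not vanish at $o$. Let $\D$ be the corresponding localization of $\D_{\mathcal Y}$ \cite[\S3]{MSV}, and put $C=\D\otimes B$. Every homogeneous element of $\mathcal O$ not vanishing at $o$ is invertible, so the graded Nakayama lemma applies. It shows that the Jacobian of $(u^i)$ is invertible. The functions in $\fk$ vanish on the linear subspace where $y=y_0$, $b_z=0$ and $c\in\fs$. The same lemma shows that they generate its ideal. Thus $\mathcal O/\fk\mathcal O=\C[c^\sigma]$.

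Choose $\pi_i\in\D$ of order one lifting the vector fields $\partial/\partial u^i$. A basis of $\D$ is obtained by applying ordered monomials in the $\pi_{i,(-n)}$, $n\geq1$, and the $u^i_{(-n)}$, $n\geq2$, to a basis of $\mathcal O$. Indeed, after filtering by the number of momenta, this is an invertible change of variables. For $n\geq0$, the mode $u^i_{(n)}$ acts on these monomials as $\pm\partial/\partial\pi_{i,(-n-1)}$.

\emph{Step 2: the commutant.} Let $Z\subset C$ be the commutant of $\fk$. It is a differential graded subalgebra, spanned by the monomials with no $\pi_i$ dual to $\fk$. We claim that $Z\to C$ is a quasi-isomorphism.

Let $C_p$ be the subspace killed by all products of $p+1$ non-negative modes of $\fk$. These subspaces are subcomplexes, because $[d,u_{(n)}]=(du)_{(n)}$, and they exhaust $C$. Applying $p$ such modes identifies $C_p/C_{p-1}$ with $S^p(\fk[t])^\vee\otimes Z$ as a complex, where $\vee$ is the restricted dual. This is acyclic for $p>0$, because $\fk[t]$ is acyclic. Since $C_0=Z$, the claim follows.

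\emph{Step 3: the quotient.} The space $\fk$ is central in $Z$ and generates a $d$-stable ideal $(\fk)$. Write $\bar Z=Z/(\fk)=G\otimes B$. The algebra $G$ has order zero part $\C[c^\sigma]$. It is strongly generated by the $c^\sigma$ and the images of the $\pi_\sigma$, which are conjugate to each other. Any $\pi_{\sigma,(n)}\pi_\tau$ with $n\geq0$ has ghost degree $-2$ and order at most one, so it vanishes in $G$. Hence $G$ is a nonzero quotient of the simple algebra $\Gh(\fs)$, and so $G=\Gh(\fs)$.

The element $Q_0$ lies in $Z$, and its image is $\sum c^\sigma m_\sigma(y_0)$. Therefore $(Q_1)_{(0)}=d-(Q_0)_{(0)}$ also descends to $\bar Z$. It kills $B$, preserves the order, and acts on the $c^\sigma$ as the Chevalley--Eilenberg differential of $\fs$. Subtract from it the standard ghost differential of $\fs$. The difference is a derivation that kills the $c^\sigma$. So it sends each $\pi_\sigma$ to an element commuting with all the $c^\tau$, that is, to a differential polynomial in the $c^\tau$. This element has ghost degree zero and order one, so it is zero.

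Thus $\bar Z=C(\fs,B)$ as a differential graded algebra. In particular the $m_a(y_0)$ are constraints. Define $\rho$ as the composite
\[
H^0(\fa,\D_Y\otimes B)\longrightarrow H^0(C)\simeq H^0(Z)\longrightarrow H^0(\bar Z).
\]

A constrained point over $y_0$ evaluates $\C[\mathcal Y]$ at $o$. So it extends to $C$, where it kills $dC$ and $\fk$. Its restriction to $Z$ descends to the point of $\bar Z$ that equals $\p|_B$ on $B$ and vanishes on the ghosts. This proves the assertion on points. For the last assertion, choose the span of the $t^i$ and the complement of $\fz$ to be graded and invariant.
\end{proof}

\end{document}
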